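\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title[The exceptions to Enriques' characterization]{The exceptions to Enriques' characterization of Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

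\begin{document}

\begin{abstract}
We classify minimal surfaces with $p_1(X)=p_2(X)=1$ in positive characteristic, with no assumption on $h^1(X,\cO_X)$. Those with non-trivial canonical bundle fall into seven numerical types, in characteristics $2$, $3$ and $5$, and every entry of the list occurs. In characteristic $5$, there is exactly one such surface for each elliptic curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Enriques \cite{Enr}, in the sharp form that Chen and Hacon \cite{CH} proved in every dimension, says that a smooth complex projective surface with $h^1(X,\cO_X)=2$ and plurigenera $p_1(X)=p_2(X)=1$ is birational to an Abelian surface.

In characteristic $p\geq5$, Ferrari \cite{Fer} reached this conclusion assuming also $p_4(X)=1$. Baudin and Martin \cite[Theorem 1.1]{BaM} then treated all characteristics. Put
\[
n(p)=\begin{cases}2&\text{if } p\geq7,\\ 3&\text{if } p=5,\\ 4&\text{if } p\leq3.\end{cases}
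\]
They prove that if $h^1(X,\cO_X)=2$ and $p_i(X)=1$ for all $i\leq n(p)$, then the minimal model of $X$ is Abelian or (quasi-)bielliptic with trivial canonical bundle. One example for each $p\leq 5$ shows that $n(p)$ cannot be lowered. This leaves open which surfaces satisfy the classical hypotheses when $p\leq5$. We answer this question, and at the same time remove the hypothesis on $h^1(X,\cO_X)$:

\begin{theorem}\label{thm:main}
Let $X$ be a minimal smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$. Then $p_1(X)=p_2(X)=1$ if and only if either $\omega_X\cong\cO_X$, or $X$ has a genus $1$ fibration $X\to B$ with exactly $r$ multiple fibers $mF_1,\dots,mF_r$ such that
\[
K_X\sim a(F_1+\dots+F_r)
\]
and the invariants form a row of the following table.
\begin{center}\upshape
\smallskip
\begin{tabular}{lcccccc}
\toprule
Type & $p$ & $h^1(X,\cO_X)$ & $g(B)$ & $r$ & $m$ & $a$\\
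\midrule
$\mathrm{I}$ & $5$ & $2$ & $0$ & $1$ & $5$ & $2$\\
$\mathrm{II}_3$ & $3$ & $2$ & $0$ & $2$ & $3$ & $1$\\
$\mathrm{II}_2$ & $2$ & $2$ & $0$ & $2$ & $m\geq4$ even & $m/2-1$\\
$\mathrm{III}_3$ & $3$ & $2$ & $1$ & $1$ & $m=3$, or $m\geq2$ prime to $3$ & $m-1$\\
$\mathrm{III}_2$ & $2$ & $2$ & $1$ & $1$ & $m\geq2$ & $m-1$\\
$\mathrm{IV}_3$ & $3$ & $1$ & $0$ & $1$ & $3$ & $1$\\
$\mathrm{IV}_2$ & $2$ & $1$ & $0$ & $1$ & $m\geq4$ even & $m/2-1$\\
\bottomrule
\end{tabular}
\smallskip
\end{center}
These surfaces have $p_n(X)=r\lfloor na/m\rfloor+1-g(B)$ for $n\geq2$. Each row occurs, with each listed value of $m$, over every algebraically closed field of characteristic $p$.
\end{theorem}

The first three rows can be described up to isomorphism. An elliptic curve $E$ has a unique unipotent subgroup scheme $H$ of order $p$. We identify it with the kernel of $\wp\colon\mathbb G_a\to\mathbb G_a$, where $\wp(v)=v^p-v$ if $E$ is ordinary and $\wp(v)=v^p$ if $E$ is supersingular. Given $f\in k(x)$ and an embedding $\mu_N\hookrightarrow E$, consider the $(H\times\mu_N)$-torsor
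\[
C\colon\quad \wp(v)=f,\quad z^N=x
\]
over $k(x)$. Let $X(E,f,N)\to\bP^1$ be the relatively minimal model of $(E\times C)/(H\times\mu_N)$.

\begin{theorem}\label{thm:equations}
The surfaces of types $\mathrm I$, $\mathrm{II}_3$ and $\mathrm{II}_2$ are exactly the following, where $c\in k^\times$:
\begin{itemize}
\item Type $\mathrm I$: $p=5$ and $X\cong X(E,x^2,1)$.
\item Type $\mathrm{II}_3$: $p=3$ and $X\cong X(E,x+c/x,N)$ with $N\in\{1,3\}$.
\item Type $\mathrm{II}_2$: $p=2$ and $X\cong X(E,x+c/x,N)$ with $N\geq3$. Here $m=\lcm(2,N)$.
\end{itemize}
\end{theorem}

As a consequence, the bound $n(p)$ characterizes all surfaces with trivial canonical bundle. If the hypothesis on $h^1$ is kept, a single plurigenus suffices and singularities may be allowed:

\begin{corollary}\label{cor:main}
Let $X$ be a normal projective surface over $k$ and fix $n\geq n(p)$.
\begin{enumerate}
\item If $X$ is smooth, then it is birational to a smooth projective surface with trivial canonical bundle if and only if $p_1(X)=p_n(X)=1$.
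\item If $h^1(X,\cO_X)\geq2$ and $p_n(X)=1$, then $X$ is birational to an Abelian or (quasi-)bielliptic surface with trivial canonical bundle.
\item If $p=5$, $h^1(X,\cO_X)\geq2$ and $p_2(X)=1$, then $X$ is birational either to an Abelian surface or to $X(E,x^2,1)$ for a unique elliptic curve $E$.
\end{enumerate}
\end{corollary}

The three examples of \cite[Section 6]{BaM} are of type $\mathrm I$ with $E$ ordinary, which goes back to Katsura and Ueno \cite[Example 8.1]{KU}, and of types $\mathrm{III}_3$ and $\mathrm{III}_2$ with $m=2$. The case analysis in \cite[Section 5]{BaM} allows further candidates over $\bP^1$ with $h^1(X,\cO_X)=2$, for instance a single multiple fiber with $(p,m,a)=(2,4,1)$, $(3,3,1)$ or $(3,9,4)$. By Theorem \ref{thm:main}, these do not exist. For types $\mathrm{III}$ and $\mathrm{IV}$, we determine and realize all the invariants in the table, but we do not give equations for every such surface.

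The proof builds on Raynaud's theory of wild fibers, as published in \cite{KU} and by Bertapelle and Tong \cite{BT}. The main step is Proposition \ref{prop:reduction}. It shows that a torsor under a constant elliptic curve over $k(x)$ whose fibers are only mildly wild is given by Kummer equations and one equation $\wp(v)=f$. For other work on such torsors, see \cite{Kaw,Mit,FM,FMM}.

\section{Preliminaries}

We use the following conventions:
\begin{itemize}
\item The field $k$ is algebraically closed of characteristic $p>0$.
\item Surfaces are projective, and smooth unless they are called normal. We put $p_n(X)=h^0(X,\cO_X(nK_X))$.
\item A genus $1$ fibration $g\colon X\to B$ is relatively minimal, and may be elliptic or quasi-elliptic. Its fiber over $b\in B$ is $m_bF_b$, where $m_b$ is the multiplicity.
\item We write $R^1g_*\cO_X=\cL\oplus\cT$, with $\cL$ invertible and $\cT$ torsion of length $t_b$ at $b$. The fiber over $b$ is wild if $t_b>0$ and tame otherwise. We put $t=\sum_b t_b$.
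\item The letter $\pi$ denotes a uniformizer at the point of $B$ under discussion.
\end{itemize}

Put $\cN=\cL^{-1}\otimes\omega_B$. The canonical bundle formula \cite[Theorem 2]{BM2} gives integers $0\leq a_b<m_b$ with
\begin{equation}\label{eq:C}\tag{C}
\omega_X\cong g^*\cN\otimes\cO_X\Big(\sum_b a_bF_b\Big),\qquad \deg\cN=2g(B)-2+\chi(\cO_X)+t.
\end{equation}
Hence
\begin{equation}\label{eq:P}\tag{P}
p_n(X)=h^0\Big(B,\cN^{\otimes n}\Big(\sum_b\lfloor na_b/m_b\rfloor\, b\Big)\Big).
\end{equation}
We combine the contributions of a fiber into the number
\[
\delta_b=t_b+a_b/m_b.
\]
A general fiber generates an Abelian subvariety of dimension at most $1$ in the Albanese variety of $X$, and the quotient by it is dominated by the Jacobian of $B$. So $b_1(X)\leq2g(B)+2$. As $K_X^2=0$ and $b_2(X)\geq2$, Noether's formula gives
\begin{equation}\label{eq:N}\tag{N}
12\chi(\cO_X)=2-2b_1(X)+b_2(X)\geq-4g(B).
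\end{equation}

\begin{lemma}\label{lem:LLR}
Let $g$ be elliptic and let $J\to B$ be the N\'eron model of the Jacobian of its generic fiber. Then $\Lie(J)\cong\cL(\sum t_bb)$ and $\chi(\cO_X)=-\deg\Lie(J)$. A generator of $\Lie(J)^\vee$ at $b$, viewed as a section of $\omega_{X/B}$, has divisor $m_b\delta_bF_b$ near $F_b$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{LLR}, the natural map $R^1g_*\cO_X\to\Lie(J)$ is generically an isomorphism, and its kernel and cokernel have the same length at every point. This is the first claim. The others follow from it, from \eqref{eq:C} and from the duality $g_*\omega_{X/B}=\cL^{-1}$.
\end{proof}

Fix a fiber $mF$ over a point $b$, and write $a=a_b$ and $\delta=\delta_b$. Let $\nu_n$ be the order of $\cO_{nF}(F)$ in $\Pic(nF)$, so that $\nu_n\mid\nu_{n+1}\mid m$. Call $n$ a \emph{jump} if $h^1(\cO_{nF})>h^1(\cO_{(n-1)F})$. Let $1=n_1<n_2<\cdots$ be the jumps, and put $q_j=m/\nu_{n_j}$. The next lemma is essentially due to Raynaud, see \cite[Section 2]{KU} and \cite[Section 2]{BT}. We include a proof, since we need it in this form and also for quasi-elliptic fibrations.

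\begin{lemma}\label{lem:Raynaud}
We have $h^1(\cO_{n_jF})=j$ and $q_j/q_{j+1}\in\{1,p\}$ for all $j$. Moreover, $q_j=1$ for $j\gg0$, and
\begin{equation}\label{eq:R}\tag{R}
\delta=\Big(1-\frac1m\Big)+\sum_{j\geq1}\Big(1-\frac1{q_j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Recall from \cite{Mum} that $h^0(\cO_F)=1$, and that a line bundle on $F$ with degree $0$ on each component is trivial if it has a non-zero section. By duality and the sequence
\[
0\to\omega_{(n-1)F}\to\omega_{nF}\to\omega_{nF}|_F\to0,
\]
the number $h^1(\cO_{nF})$ grows by at most $1$ at each step, and $n$ is a jump if and only if $\omega_{nF}\cong\cO_{nF}((a+n)F)$ is trivial. Thus $n$ is a jump if and only if $\nu_n\mid a+n$.

Let $n\geq2$ and $I=\cO_F(-(n-1)F)$. The kernel of $\Pic(nF)\to\Pic((n-1)F)$ is the cokernel of the coboundary map $H^0(\cO_{(n-1)F}^\times)\to H^1(I)$. It is killed by $p$, so $\nu_n/\nu_{n-1}\in\{1,p\}$. If $n$ is not a jump, then every class in $H^1(I)$ is the additive coboundary of some $y\in H^0(\cO_{(n-1)F})$, which we may take to vanish on $F$. It is then also the multiplicative coboundary of $1+y$. So $\nu_n=\nu_{n-1}$ unless $n$ is a jump.

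The two paragraphs together give $n_{j+1}=n_j+\nu_{n_j}$ and $q_j/q_{j+1}\in\{1,p\}$. For $s\gg0$, we have
\[
h^1(\cO_{smF})=\operatorname{length}(R^1g_*\cO_X\otimes\cO_{B,b}/\pi^s)=s+t_b.
\]
So the jumps are eventually $m$ apart, that is, $q_j=1$ for $j\gg0$. For large $j$, write $a+n_j=sm$. Then $n_j\leq sm<n_{j+1}$, so $j=s+t_b$ and $\delta=j-n_j/m$. Substituting $n_j=1+\sum_{i<j}m/q_i$ gives \eqref{eq:R}.
\end{proof}

We call the number $\ell$ of indices $j$ with $q_j>1$ the \emph{level} of the fiber. Each non-zero term of \eqref{eq:R} is at least $1/2$. So the fiber is tame if and only if $\ell=0$, or equivalently $\nu_1=m$, and then $a=m-1$. If it is wild, then $q_\ell=p$.

The second part of the following lemma is \cite[Corollary 4.2]{KU} when $B=\bP^1$. The same idea is used over an elliptic base in the proof of \cite[Theorem 3.1]{BaM}.

\begin{lemma}\label{lem:single}
Assume that some morphism from $X$ to an Abelian variety $A$ does not contract the general fiber of $g$. Then every $F_b$ is a smooth elliptic curve. If in addition $\chi(\cO_X)=0$ and $g$ has exactly one multiple fiber $mF$, then $\cO_F(F)$ is trivial.
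\end{lemma}

\begin{proof}
No fiber is contracted, so no fiber is a union of rational curves. This proves the first claim. It also shows that $\Pic^0(A)\to\Pic^0(F)$ is surjective, so there is a numerically trivial line bundle $\cM$ on $X$ with an exact sequence
\[
0\to\cM\to\cM(F)\to\cO_F\to0.
\]
Suppose that $\cM$ is non-trivial on the generic fiber. Then $h^0$ and, by Serre duality, $h^2$ vanish for both $\cM$ and $\cM(F)$. By Riemann--Roch, so does $h^1$. This contradicts $h^0(\cO_F)=1$. Hence $\cM\cong g^*\cM_0(nF)$ for some line bundle $\cM_0$ and some $n$. Numerical triviality gives $m\mid n$, so $\cO_F(-F)\cong\cM|_F$ is trivial.
\end{proof}

\section{Torsors under a constant elliptic curve}

In this section, $B$ is a smooth projective curve with function field $K$, and $E$ is an elliptic curve over $k$ with a non-zero invariant differential $\eta$. For $\xi\in H^1(K,E)$, let $X_\xi\to B$ be the relatively minimal model of the corresponding torsor.

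The class $\xi$ is torsion, so it is induced by a torsor $C$ under a finite subgroup scheme $G\subset E$. The generic fiber of $X_\xi$ is the quotient $(E\times C)/G$ by the antidiagonal action. Its projection to $E/G$ extends to a morphism $X_\xi\to E/G$, so Lemma \ref{lem:single} applies. By Lemma \ref{lem:LLR}, we have $\chi(\cO_{X_\xi})=0$, and $\eta$ defines a section of $\omega_{X_\xi/B}$ with
\begin{equation}\label{eq:eta}
\operatorname{div}(\eta)=\sum_b m_b\delta_bF_b.
\end{equation}

We can write $G=G_t\times G_u$, where $G_t\cong\prod_i\mu_{N_i}$ and $G_u$ is unipotent. The group $G_u$ is $\bZ/p^s\bZ$ if $E$ is ordinary, and the kernel of the $s$-fold Frobenius if $E$ is supersingular. The $G_t$-part of $C$ is given by equations $z_i^{N_i}=u_i$ with $u_i\in K^\times$. Let $N(b)$ be the order of $(\ord_bu_i)_i$ in $\prod_i\bZ/N_i\bZ$.

We first compute the invariants of $X_\xi$ when $G_u=H$. Computations of this kind appear in \cite[Section 8]{KU}, and in \cite{FM} for diagonalizable $G$.

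\begin{proposition}\label{prop:local}
Assume that $G_u=H$ and that the $H$-part of $C$ is $\wp(v)=f$.
\begin{enumerate}
\item If $f$ is regular at $b$, then the fiber over $b$ is tame and $m_b=N(b)$.
\item If $f$ has a pole of order $n$ at $b$ and $p\nmid n$, then the fiber is wild, with
\[
m_b=\lcm(p,N(b)),\qquad \delta_b=1-\frac1{m_b}+n\Big(1-\frac1p\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=X_\xi$, $F=F_b$ and $N=N(b)$.

(1) We work over $R=\widehat\cO_{B,b}$. Every $E$-torsor over $R$ is trivial, so we may discard $f$ and the unit factors of the $u_i$. Then $\xi$ is induced from $z^N=\pi$ by an embedding $\mu_N\hookrightarrow E$. The $\mu_N$-torsor $E\to A=E/\mu_N$ is given by $w^N=1$ in the total space of a line bundle $\cM$ of exact order $N$ on $A$. The cover $w^N=\pi$ of $A\times\Spec R$ is a regular model of $\xi$. Its special fiber is $N$ times the zero section, whose normal bundle is $\cM$. So $m_b=\nu_1=N$.

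(2) Assume first that $E$ is supersingular and $G=H$. Then $\eta=dy$ for some $y\in k(E)$. After rescaling $\eta$, the group $H=\alpha_p$ acts on $y$ by translation. Put $A=E/H$. The function $h=y^p$ lies in $k(A)$ and is not a $p$-th power there. We have
\[
k(X)=k(B\times A)(w),\qquad w=y+v,\qquad w^p=h+f.
\]
The curve $F$ dominates $\{b\}\times A$. Since $p\nmid n$, the extension is totally ramified along this curve. So $m_b=p$, $\ord_F(w)=-n$ and $k(F)=k(A)$. In particular, $h$ is a separating variable for $k(F)$, and therefore $dh\wedge dw$ has order $-n-1$ along $F$. Now $dh=-df$ is a unit times $\pi^{-n-1}d\pi$, so $d\pi\wedge dw$ has order $(p-1)(n+1)$. The relative differential of $w$ is $\eta$. Hence \eqref{eq:eta} gives $\delta_b=(n+1)(1-1/p)$, as claimed.

In general, write $G=G'\times G''$, where $G''=H$ if $E$ is ordinary and $G''=G_t$ if $E$ is supersingular, and $G'$ is the other factor. Then $G''$ is \'etale. A connected component of the $G''$-part of $C$ defines a Galois cover $B'\to B$ with group $\Gamma\subset G''$. Over $B'$, the class $\xi$ is induced by the pullback of the $G'$-part of $C$. Let $X'\to B'$ be its relatively minimal model. The group $\Gamma$ acts on $X'$, compatibly with its free action on $E/G'$ by translations. So $X'/\Gamma$ is smooth, and its fibers contain no rational curves. Hence $X'/\Gamma=X$, and $X'\to X$ is \'etale. Let $e$ and $d$ be the ramification index and the exponent of the different at a point $b'$ over $b$. Comparing the orders of $\pi$ and of $d\pi\wedge\eta$ on $X$ and $X'$, we find
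\[
m_b=e\,m_{b'},\qquad \delta_b=(d+\delta_{b'})/e.
\]
If $E$ is ordinary, then $e=p$ and $d=(n+1)(p-1)$. By (1), we have $m_{b'}=N/\gcd(p,N)$ and $\delta_{b'}=1-1/m_{b'}$. If $E$ is supersingular, then $e=N$ and $d=N-1$. By the case treated first, we have $m_{b'}=p$ and $\delta_{b'}=(nN+1)(1-1/p)$. Both cases give the stated formulas. As $\delta_b\geq1$, the fiber is wild.
\end{proof}

Next, we show that a fiber of small level becomes tame after a suitable isogeny.

\begin{proposition}\label{prop:isogeny}
Let $\varphi\colon E\to E'$ be an isogeny whose dual is inseparable. Put $X=X_\xi$ and $Y=X_{\varphi_*\xi}$. If the fiber of $Y$ over $b$ is wild, then the fiber of $X$ over $b$ has level at least $p$.
\end{proposition}

\begin{proof}
We work over $R=\widehat\cO_{B,b}$, and write $mF$ and $m'F'$ for the special fibers of $X$ and $Y$. For $j\geq1$, put
\[
P^j(X)=\ker\big(\Pic^0(X_R)\to\Pic(n_jF)\big),\qquad E^j=\ker\big(E(R)\to E(R/\pi^j)\big),
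\]
and similarly for $Y$ and $E'$. We use the first main theorem of \cite{BT}, as stated in its introduction. Restriction to the generic fiber defines a homomorphism $\Pic^0(X_R)\to E(R)$ whose kernel is generated by $\cO(F)$, and it maps $P^j(X)$ onto $E^j$. (Our $n_j$ is called $\psi(j)$ there.)

The fibers of $Y$ contain no rational curves, so the map of generic fibers extends to a morphism $\varphi\colon X\to Y$. On Jacobians, $\varphi^*$ is the dual isogeny. It factors through Frobenius, so it sends $(E')^1$ into $E^p$. It follows that
\begin{equation}\label{eq:inclusion}
\varphi^*P^1(Y)\subset P^p(X)\cdot\langle\cO(F)\rangle.
\end{equation}

Choose $s$ such that $\varphi$ maps the scheme $n_pF$ into $sF'$. The kernel $U$ of $\Pic_{sF'/k}\to\Pic_{F'/k}$ is smooth and connected \cite[9.2, Proposition 5]{BLR}. Line bundles on curves are unobstructed, so by Grothendieck's existence theorem every $k$-point of $U$ lifts to $P^1(Y)$. By \eqref{eq:inclusion}, the homomorphism $\varphi^*\colon U\to\Pic_{n_pF/k}$ has finite image. It is therefore trivial.

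Let $\nu'$ be the order of $\cO_{F'}(F')$. Then $\cO(\nu'F')$ defines a point of $U$, so its pullback $\cO((\nu'm/m')F)$ is trivial on $n_pF$. Since $m'F'$ is wild, we have $\nu'<m'$. Thus $\nu_{n_p}<m$, that is, $q_p>1$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Assume that $B=\bP^1$ and that all fibers of $X_\xi$ have level less than $p$. Then $\xi$ is induced by a torsor under a group $G_t\times H$ whose $H$-part is $\wp(v)=f$, where all poles of $f$ have order prime to $p$.
\end{proposition}

\begin{proof}
By partial fractions, every class in $H^1(K,H)=K/\wp(K)$ is represented by a function whose poles have order prime to $p$. If the class is non-zero, this function has a pole, because $\wp(k)=k$.

Choose $G$ and $C$ inducing $\xi$ such that $G_u$ has minimal order, and suppose that this order exceeds $p$. Let $G_0\subset G_u$ be the subgroup of index $p$, and consider $\varphi\colon E\to E/G_0$. The kernel of the dual isogeny is the Cartier dual of $G_0$, which is non-trivial and infinitesimal. The class $\varphi_*\xi$ is induced by a torsor under $G_t\times(G_u/G_0)$, whose second part is non-trivial by minimality. By the first paragraph and Proposition \ref{prop:local}, the surface $X_{\varphi_*\xi}$ has a wild fiber. This contradicts Proposition \ref{prop:isogeny}. So $G_u\subset H$.
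\end{proof}

\section{Surfaces with \texorpdfstring{$p_1(X)=p_2(X)=1$}{p1(X) = p2(X) = 1}}

Throughout this section, $X$ is a minimal surface with $p_1(X)=p_2(X)=1$ and $\omega_X\not\cong\cO_X$. Note that $h^1(X,\cO_X)=2-\chi(\cO_X)$. The first reduction follows \cite{Fer} and \cite[Section 4]{BaM}.

\begin{lemma}\label{lem:base}
There is a genus $1$ fibration $g\colon X\to B$ with $\cN\cong\cO_B$, and one of the following holds:
\begin{enumerate}
\item $g(B)=0$, $\chi(\cO_X)+t=2$, and $2a_b<m_b$ for all $b$.
\item $g(B)=1$, $\chi(\cO_X)=t=0$, and there is exactly one multiple fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The canonical class is effective and non-zero, so $\kappa(X)\geq1$. If $X$ were of general type, then $\chi(\cO_X)>0$ by \cite{GSZ}, and $p_2(X)\geq K_X^2+\chi(\cO_X)\geq2$. So $\kappa(X)=1$, and we let $g$ be the Iitaka fibration. By \eqref{eq:P}, \eqref{eq:C} and \eqref{eq:N},
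\[
1\geq\chi(B,\cN^{\otimes2})\geq3g(B)-3+2\chi(\cO_X)\geq\tfrac73g(B)-3.
\]
Thus $g(B)\leq1$, and then $\chi(\cO_X)\geq0$ by \eqref{eq:N}. On such a curve, $h^0(\cN)=h^0(\cN^{\otimes2})=1$ forces $\cN\cong\cO_B$. The claims on $\chi(\cO_X)$ and $t$ now follow from \eqref{eq:C}. Since $\omega_X$ is non-trivial, some $a_b$ is positive. The remaining claims follow from \eqref{eq:P} with $n=2$.
\end{proof}

\begin{proposition}\label{prop:rational}
If $g(B)=0$, then $X$ is of type $\mathrm{IV}_3$ or $\mathrm{IV}_2$, or it is one of the surfaces listed in Theorem \ref{thm:equations}.
\end{proposition}

\begin{proof}
A tame multiple fiber would have $2a_b\geq m_b$. So all multiple fibers are wild. There is at least one, and $\chi(\cO_X)\geq0$, so $t\in\{1,2\}$.

Consider a fiber with $t_b=1$. It has $\delta_b<3/2$, so its level is $1$ by \eqref{eq:R}. Hence $p\mid m_b$ and $a_b/m_b=1-1/m_b-1/p$. This is less than $1/2$ only if
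\begin{equation}\label{eq:levelone}
(p,m_b,a_b)=(3,3,1),\qquad\text{or}\qquad p=2\ \text{ and }\ a_b=m_b/2-1.
\end{equation}
If $t=1$, then $\chi(\cO_X)=1$ and $a_b>0$, so $X$ is of type $\mathrm{IV}_3$ or $\mathrm{IV}_2$.

From now on, let $t=2$, so that $\chi(\cO_X)=0$. By \eqref{eq:N}, we have $b_1(X)>0$, hence $b_1(X)=2$. The Albanese map cannot factor through $\bP^1$, so it does not contract the fibers of $g$. Thus $g$ is elliptic, and the Jacobian of its generic fiber is isogenous to a constant curve. This Jacobian has good reduction everywhere on $\bP^1$, so it is itself constant. Therefore $X=X_\xi$ for some $E$ and some $\xi\in H^1(k(x),E)$.

We claim that all fibers have level less than $p$. If there are two multiple fibers, both have level $1$. Suppose that there is only one. Then $q_1=m$ by Lemma \ref{lem:single}, and \eqref{eq:R} becomes
\begin{equation}\label{eq:window}
2<\delta=2\Big(1-\frac1{q_1}\Big)+\sum_{j=2}^{\ell}\Big(1-\frac1{q_j}\Big)<\frac52.
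\end{equation}
This excludes $\ell=1$. It also excludes $q_1=2$, which would give $\delta\in\frac12\bZ$. If $\ell\geq3$, then $\delta\geq8/3$ for $p\geq3$, and $\delta\geq5/2$ for $p=2$. So $\ell=2$. If $p=2$, this leaves $(q_1,q_2)=(4,2)$, which gives $\delta=2$. Hence $\ell=2<p$, and the claim holds.

We may thus describe $\xi$ as in Proposition \ref{prop:reduction}. All multiple fibers are wild, so by Proposition \ref{prop:local} they lie exactly over the poles of $f$, and $N(b)=1$ at all other points. Choose $x$ such that the set of poles is $\{\infty\}$ or $\{0,\infty\}$. Each $u_i$ is then a power of $x$ times an $N_i$-th power. So the $G_t$-part is induced from $z^N=x$ by an embedding $\mu_N\hookrightarrow E$, where $N=N(0)=N(\infty)$.

If $\infty$ is the only pole, then $N=N(0)=1$ and $m=p$. So $q_1=q_2=p$ and $\delta=3-3/p$. Now \eqref{eq:window} forces $p=5$. By Proposition \ref{prop:local}, the polynomial $f$ has degree $2$. After an affine change of $x$ and the addition of a constant, $f=x^2$.

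If there are two poles, then both fibers have multiplicity $m=\lcm(p,N)$ and $\delta=2-1/m-1/p$. By Proposition \ref{prop:local}, both poles are simple. After rescaling $x$ and adding a constant, $f=x+c/x$. Finally, \eqref{eq:levelone} and $\omega_X\not\cong\cO_X$ show that either $p=3$ and $N\in\{1,3\}$, or $p=2$ and $N\geq3$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
If $g(B)=1$, then $X$ is of type $\mathrm{III}_3$ or $\mathrm{III}_2$.
\end{proposition}

\begin{proof}
Let $mF$ be the multiple fiber. It is tame, so $K_X\sim(m-1)F$ and $\cO_F(F)$ has order $m\geq2$. If $g$ is quasi-elliptic, then $p\leq3$ and the curve of cusps has degree $p$ over $B$ \cite[Section 1]{BM3}. Hence $m=p$, and we are done.

Assume that $g$ is elliptic. By Lemma \ref{lem:LLR}, we have $\Lie(J)\cong\cL\cong\cO_B$. So the discriminant has no zeros, and $J$ is an elliptic curve over $B$ with constant $j$-invariant. It is therefore the twist of some $E\times B$ by an \'etale $\Aut(E)$-torsor. The line bundle $\Lie(J)$ is attached to this torsor through the character $\Aut(E)\to k^\times$.

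Suppose that $p\geq5$, or that $p=3$ and $E$ is ordinary. Then this character is injective, so the torsor is trivial. Thus $X=X_\xi$ for some $\xi$, and Lemma \ref{lem:single} shows that $\cO_F(F)$ is trivial, a contradiction.

So either $p=2$, or $p=3$ and $E$ is supersingular. In the second case, choose a finite map from the generic fiber of $g$ to its Jacobian. It extends to a surjective morphism $X\to J$ over $B$, because the fibers of $J$ contain no rational curves. So $F$ dominates $E$ and is a supersingular elliptic curve. Then $\Pic(F)$ has no $3$-torsion, and $3\nmid m$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:equations}]
If $X$ is as in the table, then $g_*\cO_X(nK_X)$ is the sheaf of an effective divisor of degree $r\lfloor na/m\rfloor$ on $B$. This gives the formula for the plurigenera, as well as $p_1(X)=p_2(X)=1$.

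Example \ref{ex:rational} below shows that the surfaces listed in Theorem \ref{thm:equations} have the stated types. Together with Lemma \ref{lem:base} and Propositions \ref{prop:rational} and \ref{prop:elliptic}, this proves Theorem \ref{thm:equations} and the completeness of the table. The remaining rows are realized in Examples \ref{ex:IV}, \ref{ex:III} and \ref{ex:quasi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $p_1(X)=p_n(X)=1$, then $p_2(X)=1$. Every surface in the table has $p_n\geq2$ for $n\geq n(p)$, so (1) follows.

For (2) and (3), assume that $h^1(X,\cO_X)\geq2$ and $p_i(X)=1$ for some $i\geq2$. Let $\rho\colon Y\to X$ be a resolution. Then $h^1(Y,\cO_Y)\geq2$ and $p_i(Y)\leq1$. We claim that $p_1(Y)>0$.

Suppose that $Y$ is birationally ruled over a curve $D$, so that $g(D)=h^1(Y,\cO_Y)$. Some $\rho$-exceptional curve dominates $D$, since otherwise all plurigenera of $X$ would vanish. So $R^1\rho_*\cO_Y$ has length at least $g(D)$. The Leray spectral sequence and Serre duality give
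\[
p_1(X)=h^2(X,\cO_X)\geq h^1(X,\cO_X)\geq2,
\]
which contradicts $p_i(X)=1$. Hence $Y$ has a minimal model $S$ with $K_S^2\geq0$. If $p_1(S)=0$, then $\chi(\cO_S)\leq-1$ and $b_1(S)\leq2h^1(S,\cO_S)=2-2\chi(\cO_S)$. Noether's formula then gives $12\chi(\cO_S)\geq4\chi(\cO_S)-2$, which is impossible. This proves the claim.

It follows that $p_1(S)=p_2(S)=p_i(S)=1$. By \cite{BM2,BM3}, a surface with trivial canonical bundle and $h^1\geq2$ is Abelian or (quasi-)bielliptic, and it is Abelian if $p\geq5$. So (2) follows from (1), and (3) follows from the two theorems. The curve $E$ in (3) is unique because it is the general fiber of the Iitaka fibration. Conversely, $X(E,x^2,1)$ depends only on $E$: a different identification of $H$ with $\ker\wp$ only rescales $x^2$.
\end{proof}

\section{Examples}

We now construct surfaces for all entries of the table. In each case, the canonical class that we find is nef, so the surface is minimal.

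\begin{example}[Types $\mathrm I$, $\mathrm{II}_3$ and $\mathrm{II}_2$]\label{ex:rational}
Let $X=X(E,f,N)$ be as in Theorem \ref{thm:equations}. We have $\chi(\cO_X)=0$. By Proposition \ref{prop:local}, the multiple fibers lie over the poles of $f$ and have multiplicity $m=\lcm(p,N)$. By \eqref{eq:eta},
\[
K_X\sim-2g^*(\infty)+\sum_bm_b\delta_bF_b.
\]
If $p=5$ and $f=x^2$, then $\delta_\infty=12/5$, so $K_X\sim2F_\infty$. If $f=x+c/x$, then $\delta_0=\delta_\infty=2-1/m-1/p$, so
\[
K_X\sim(m-1-m/p)(F_0+F_\infty).
\]
These are the classes in the table. An ordinary $E$ contains $\mu_N$ for every $N$, so all listed values of $m$ occur.
\end{example}

\begin{example}[Types $\mathrm{IV}_3$ and $\mathrm{IV}_2$]\label{ex:IV}
We divide a surface of type $\mathrm{II}$ by an involution that exchanges its multiple fibers. Let $p=m=3$, or let $p=2$ and $m\geq4$ be even. Take $E$ ordinary and $X'=X(E,x-1/x,m)$. The involution
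\[
(e,x,v,z)\mapsto(-e,1/x,-v,1/z)
\]
of $E\times C$ normalizes $H\times\mu_m$. So the generic fiber of $X'$ descends to a genus $1$ curve over $K=k(x+1/x)$. Its Jacobian is the quadratic twist of $E$ by $k(x)/K$. Let $X\to B=\bP^1$ be its relatively minimal model. The double cover of $B$ is \'etale at $x=0$ and $x=\infty$, and these points have the same image. Hence, away from the branch points, $X$ has exactly one multiple fiber $mF$, and it has $\delta=2-1/m-1/p$.

Let $b$ be a branch point and let $K'_b/K_b$ be the extension of complete fields there. The fiber of $X'$ above $b$ is smooth, so the torsor is split by $K'_b$. Its class over $K_b$ therefore lies in the first Galois cohomology group of $K'_b/K_b$ with values in the twist. This group is the cokernel of the norm $E(K'_b)\to E(K_b)$. Since $E$ is ordinary, its formal group is multiplicative, and $E(K_b)$ is the product of $E(k)$ and the group of principal units. The same holds over $K'_b$. The norm is multiplication by $2$ on $E(k)$, and it is surjective on principal units because $k$ is algebraically closed \cite[Chapter V, \S3]{Ser}. So the class vanishes, and the fiber over $b$ is not multiple.

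It remains to compute $\chi(\cO_X)$. For suitable constants $c_i$, the twist has the equation
\begin{align*}
T^2&=S^3+c_2\tau S^2+c_4\tau^2S+c_6\tau^3, & \tau&=\frac{(x-1)^2}{(x+1)^2}, &&\text{if } p=3,\\
T^2+ST&=S^3+\tau S^2+c_6, & \tau&=\frac{x}{(x+1)^2}, &&\text{if } p=2,
\end{align*}
where $K=k(\tau)$. The degrees of the coefficients show that $-\deg\Lie(J)\leq1$. The twist has bad reduction at the branch points, so equality holds. Thus $\chi(\cO_X)=1$ by Lemma \ref{lem:LLR}. As $t=1$, formula \eqref{eq:C} gives $K_X\sim(m-1-m/p)F$.
\end{example}

\begin{example}[Type $\mathrm{III}_2$, and type $\mathrm{III}_3$ with $3\nmid m$]\label{ex:III}
This construction extends \cite[Examples 6.2 and 6.3]{BaM}, where $m=2$. Let $B'$ be an ordinary elliptic curve, let $\sigma$ be a translation of order $p$, and fix $b\in B'$. We will find:
\begin{itemize}
\item an elliptic curve $E$ with a group automorphism $\rho$ of order $p$;
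\item a $\rho$-stable subgroup $G=G_t\subset E$, and a $G$-torsor $C$ over $k(B')$ such that $N(b')=m$ for $b'$ in the $\sigma$-orbit of $b$ and $N(b')=1$ otherwise;
\item a lift $\tilde\sigma$ of $\sigma$ to $C$, of order $p$, that acts on $G$ by conjugation as $\rho$ does.
\end{itemize}
Given these, let $X'\to B'$ be the relatively minimal model of $(E\times C)/G$. The map $\rho\times\tilde\sigma$ induces an automorphism of $X'$ of order $p$. It covers $\sigma$, so it acts freely. By Proposition \ref{prop:local}, the quotient $X\to B'/\langle\sigma\rangle$ has exactly one multiple fiber $mF$, which is tame. Let $\theta$ be a non-zero regular $1$-form on $B'$. The $2$-form $\theta\wedge\eta$ is an eigenvector of an automorphism of order $p$, so it is invariant and descends to $X$. By \eqref{eq:eta}, we get $K_X\sim(m-1)F$. Moreover, $\chi(\cO_X)=0$.

For $p=2$, take $E$ ordinary, $\rho=-1$ and $G=\mu_{2m}$. Choose $u\in k(B')$ with divisor $2b-2\sigma(b)$. The function $u\cdot\sigma^*u$ is constant, and we scale $u$ so that it equals $1$. Let $C$ be given by $z^{2m}=u$, and put $\tilde\sigma^*z=1/z$.

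For $p=3$ and $3\nmid m$, take $E$ supersingular and $\rho$ of order $3$. Then $E[m]$ is a free module of rank $1$ over $(\bZ/m\bZ)[T]/(T^2+T+1)$, with $T$ acting as $\rho$. The same is true of
\[
G=\{(\zeta_0,\zeta_1,\zeta_2)\in\mu_m^3\mid\zeta_0\zeta_1\zeta_2=1\},
\]
with $T$ acting by cyclic permutation. We identify the two. Choose $j$ with $3j\equiv-1\pmod m$. The divisor $b+j(b+\sigma(b)+\sigma^2(b))$ has degree divisible by $m$. Since $\Pic^0(B')$ is divisible, it is congruent modulo $m$ to the divisor of a function $\psi$. For $i\in\bZ/3\bZ$, put $u_i=(\sigma^i)^*(\psi/\sigma^*\psi)$. Define $C$ and $\tilde\sigma$ by
\[
z_i^m=u_i,\qquad z_0z_1z_2=1,\qquad\tilde\sigma^*z_i=z_{i+1}.
\]
Modulo $m$, the orders of $(u_0,u_1,u_2)$ are a permutation of $(1,0,-1)$ on the orbit of $b$, and they are zero elsewhere. So $C$ has the required properties.
\end{example}

\begin{example}[Type $\mathrm{III}_3$ with $m=3$]\label{ex:quasi}
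By the proof of Proposition \ref{prop:elliptic}, such a surface must be quasi-elliptic. Let $p=3$ and let $B$ be the elliptic curve $y^2=x^3-x$. The form $dy$ has neither zeros nor poles. For general $\alpha\in k$, consider the family of plane cubics
\[
U^3=VW^2+yV^3+\alpha xW^3
\]
over $B\setminus\{\infty\}$. Its fibers are cuspidal. The derivatives with respect to $V$ and $y$ have no common zero on it, so its total space is smooth. Let $X\to B$ be its relatively minimal completion, with fiber $mF$ over $\infty$. Put $u=U/W$ and $v=V/W$. By adjunction, $\Omega=dy\wedge du$ has neither zeros nor poles outside $F$. As $K_X$ has degree $0$ on all components of $F$, we have $\operatorname{div}(\Omega)=aF$ for an integer $a$. We show that $m=3$ and $a=2$.

In the complete field $K_\infty$, we can write $y=\pi+\gamma^3$, where $\pi$ is a uniformizer. Expand $x=c_2\pi^{-2}+c_1\pi^{-1}+\cdots$, where $c_2\neq0$. Substitute first $u+\gamma v$ for $u$, and then $v-(\alpha c_2)^{1/3}\pi^{-1}$ for $v$. The equation becomes
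\begin{equation}\label{eq:quasi}
u^3=v+\pi v^3+\varepsilon(\pi)/\pi,\qquad\varepsilon\in k[[\pi]].
\end{equation}
Here $\varepsilon(0)=\alpha c_1-(\alpha c_2)^{1/3}$, which is non-zero for general $\alpha$. Since $dv$ is proportional to $dy=d\pi$, we still have $\Omega=d\pi\wedge du$.

For $(U,V,W)\neq0$ in $K_\infty^3$, the non-zero terms among $U^3$, $\pi V^3$ and $\varepsilon W^3/\pi$ have distinct valuations modulo $3$. The valuation of $VW^2$ exceeds the least of them. So the cubic has no $K_\infty$-point, and $m>1$. It has a divisor of degree $3$, so $m=3$. By \eqref{eq:C}, \eqref{eq:N} and \eqref{eq:R},
\[
a/3=\chi(\cO_X)+\delta_\infty\geq2/3.
\]

For the opposite inequality, substitute $u=1/s$, $v=r/s^2$ and $\pi=ws^3$ in \eqref{eq:quasi}. This gives
\[
w=wrs+w^2r^3+\varepsilon(ws^3).
\]
By the implicit function theorem, this equation has a solution $w\in k[[r,s]]^\times$, and $\partial w/\partial r$ is a unit times $s$. We obtain a rational map from $\Spec k[[r,s]]$ to $X$. By properness, it is defined at the generic point of $\{s=0\}$. The pullback of $\Omega$ is $-s\,dw\wedge ds$. It has order $2$ along $\{s=0\}$, whereas $\pi$ has order $3$. So $\Omega$ does not vanish along the whole fiber $3F$, which means that $a\leq2$. Therefore $K_X\sim2F$ and $\chi(\cO_X)=0$.
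\end{example}

\end{document}
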